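\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdry}{\partial}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\begin{document}
\title{The cyclic quadrilateral theorem fails in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gromov, a smoothly embedded sphere in $\R^k$ contains a similar copy of any $k+1$ points in general position. For $k=2$, Greene and Lobb showed that one more point can be added, provided that all four lie on a circle. We prove that the corresponding statement is false for $k=26$ and for every sufficiently large $k$. In these dimensions there are $k+2$ points in general position on a round sphere, and a smooth convex hypersurface of positive curvature that contains no similar copy of them. The failure survives small perturbations of both the points and the hypersurface, although a parameter count predicts a family of copies of dimension $k(k-1)/2-1$. With one spare dimension the statement becomes true: any $d+2$ points that lie on a round sphere and span $\R^d$ can be inscribed in every closed smooth hypersurface of $\R^k$ when $k>d$. Our examples are built from cubic forms.
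\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Peg problems ask which finite sets of points can be placed, by a similarity, on every embedded sphere in $\R^k$. Since the round sphere is one of the competitors, such a set has to be \emph{spherical}, that is, it has to lie on a round sphere. For smooth embeddings this necessary condition is sufficient for the vertices of a simplex in any dimension, and for four points in the plane. The natural common extension of these two facts would say that every spherical set of $k+2$ points in general position can be inscribed in every smoothly embedded sphere in $\R^k$. We show that this is false, even for convex spheres. If $k=26$, or if $k$ is large enough, there is a smooth convex body in $\R^k$ whose boundary contains no similar copy of a certain spherical bipyramid with $k+2$ vertices (Theorem~\ref{thm:main}). For large $k$ the body can be taken as close to a ball as we like. Moreover, the failure occurs on an open set of configurations and a $C^1$-open set of embeddings, so no genericity assumption will remove it.

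In 1969, M.L.~Gromov~\cite{Gromov} proved that a smooth sphere in $\R^k$ contains the vertices of a homothetic copy of any given simplex. In 2021, J.~Cantarella, E.~Denne and J.~McCleary~\cite{CDM} studied all similar copies at once. For a dense set of embeddings isotopic to the identity, they showed that the inscribed copies form a manifold mapping with degree one to the group of poses. D.~Rosen~\cite{Rosen} has recently identified this degree, for any bounding hypersurface, with the Euler characteristic of the enclosed region. So inscribed simplices come in families of dimension $k(k-1)/2$, and an additional vertex imposes only a single equation on such a family.

In the plane, the question of the additional vertex was raised by V.V.~Makeev~\cite{Makeev95} in 1995. After partial results of Makeev and of R.N.~Karasev~\cite{KarasevTwo}, it was settled for smooth convex curves by A.~Akopyan and S.~Avvakumov~\cite{AA} and by B.~Matschke~\cite{MatschkeConvex}. J.E.~Greene and A.~Lobb~\cite{GLcyclic} then used symplectic geometry to inscribe every cyclic quadrilateral in every smooth Jordan curve. Behind all this work is the square-peg problem of Toeplitz for continuous curves. That problem remains open; see~\cite{MatschkeSurvey} for a survey and~\cite{AI,GLmeasure} for recent progress.

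In higher dimensions, polytopes with more than $k+1$ vertices have been inscribed by exploiting their symmetry. Makeev treated octahedra and certain polyhedra with eight vertices in $\R^3$ (see~\cite{Makeev07,MatschkeSurvey}), and Karasev~\cite{KarasevCross} inscribed the regular crosspolytope when $k$ is an odd prime power. On the negative side, a $k$-cube with $k\geq3$ misses a generic sphere because it imposes too many equations. Our bipyramids have a large symmetry group and impose very few equations. To our knowledge, the question for $k+2$ points had not been decided in any dimension above two. We do not decide it in every dimension either. Finitely many values of $k$ are left open, and $k=3$ is among them.

In Section~\ref{sect:config} we fix notation and show that failing to be inscribed is an open condition. In Section~\ref{sect:method} we let $k+1$ vertices of a bipyramid come together while the last one stays away. The limit detects a single curvature invariant. If arbitrarily thin bipyramids are inscribed in a convex hypersurface, then some normal chord has length exactly $2/H$, where $H$ is the mean curvature at its initial point (Proposition~\ref{prop:limit}). We therefore need a convex body in which \emph{every} normal chord is longer than $2/H$.

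Sections~\ref{sect:cubic} and~\ref{sect:body} construct such a body in all large dimensions from a random cubic form. Section~\ref{sect:26} gives an explicit example in dimension $26$, whose symmetries are those of \'E.~Cartan's octonionic isoparametric cubic~\cite{Cartan}. The idea of using a cubic form whose Hessian is everywhere far from scalar is borrowed from the work of N.~Nadirashvili, V.~Tkachev and S.~Vl\u{a}du\c{t}~\cite{NTV} on singular solutions of elliptic equations. In Section~\ref{sect:inscribed} we assemble the main theorem. There we also show that it needs the full dimension: a spherical set of $d+2$ points spanning $\R^d$ is inscribed in every closed smooth hypersurface of $\R^k$ as soon as $k>d$ (Theorem~\ref{thm:positive}).

\section{Inscribed configurations}\label{sect:config}

Throughout, smooth means $C^\infty$, and a closed hypersurface is compact, connected, embedded and without boundary.

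\begin{definition}\label{def:sim}
A \emph{configuration} is a tuple $P=(p_0,\dots,p_m)$ of distinct points of $\R^k$. Its space of similar copies is
$$\Sim(P)=\{(x+rUp_0,\dots,x+rUp_m) \mid x\in\R^k,\ r>0,\ U\in\Or(k)\}.$$
We say that $P$ is \emph{inscribed} in $M\subset\R^k$ if some member of $\Sim(P)$ has all its points in $M$. When $m\geq k$, we say that $P$ is in \emph{general position} if no $k+1$ of its points lie in a hyperplane.
\end{definition}

Reflections are allowed, which only strengthens a statement that $P$ is not inscribed. The next proposition rests on the fact that a full-dimensional configuration cannot shrink to a point along a hypersurface. This is the boundary-disjointness of~\cite{CDM}.

\begin{proposition}\label{prop:open}
Suppose that $P$ affinely spans $\R^k$ and is not inscribed in the image of a $C^1$ embedding $\gamma\colon S^{k-1}\hookrightarrow\R^k$. If $P'$ is close enough to $P$ and $\gamma'$ is $C^1$-close enough to $\gamma$, then $P'$ is not inscribed in the image of $\gamma'$.
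\end{proposition}

\begin{proof}
Otherwise there are $P^j\to P$, embeddings $\gamma_j\to\gamma$ in $C^1$, and points $y_i^j\in S^{k-1}$ with $\gamma_j(y_i^j)=x_j+r_jU_jp_i^j$. All the data are bounded, so along a subsequence $x_j,r_j,U_j,y_i^j$ converge to $x,r,U,y_i$. If $r>0$, then $P$ is inscribed in the image of $\gamma$. So $r=0$, and the $y_i$ are all equal to one point $y$. In a chart about $y$,
$$r_jU_j(p_i^j-p_0^j)=d\gamma_y(y_i^j-y_0^j)+o(|y_i^j-y_0^j|).$$
Since $d\gamma_y$ is injective, normalizing and passing to the limit shows that every $U(p_i-p_0)$ lies in the image of $d\gamma_y$. This is impossible, because these vectors span $\R^k$.
\end{proof}

\section{Excluding bipyramids with mean curvature}\label{sect:method}

Let $e$ be a unit vector in $\R^k$, and let $u_1,\dots,u_k$ be unit vectors forming a regular simplex in $e^\perp$. If $\Pi$ is the orthogonal projection onto $e^\perp$, then
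\begin{equation}\label{eq:simplex}
\sum_i u_i=0,\qquad \sum_i u_iu_i^T=\frac{k}{k-1}\,\Pi .
\end{equation}

\begin{definition}\label{def:bipyramid}
For $0<s<1$, the \emph{bipyramid} $B_s$ consists of the two apexes $0$ and $2e$ and the $k$ base points
$$b_i=su_i+\bigl(1-\sqrt{1-s^2}\bigr)e .$$
\end{definition}

These $k+2$ points lie on the unit sphere centered at $e$. Their only affine dependence expresses the centroid of the base as an interior point of the segment between the apexes. It involves every point, so $B_s$ is in general position. For $k=2$, the configuration $B_s$ is a cyclic kite.

\begin{definition}\label{def:antipode}
Let $M$ be a closed smooth hypersurface with outward unit normal $\nu$. Let $H$ be the average of its principal curvatures, so that $H=1$ on the unit sphere. Where $H(p)\neq0$, the \emph{mean curvature antipode} of $p$ is
$$z(p)=p-\frac{2}{H(p)}\,\nu(p).$$
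\end{definition}

This is the point opposite $p$ on the round sphere that is tangent to $M$ at $p$ and has the same mean curvature there.

\begin{proposition}\label{prop:limit}
Suppose that $H>0$ and $z(p)\notin M$ for every $p\in M$. Then $B_s$ is not inscribed in $M$ for any sufficiently small $s$.
\end{proposition}

\begin{proof}
Suppose that $p_j+r_jU_jB_{s_j}\subset M$ with $s_j\to0$. Then $p_j\in M$, and $2r_j$ is at most the diameter of $M$. So we may assume that $p_j\to p$, $r_j\to r\geq0$ and $U_j\to U$. Let $F$ be the signed distance to $M$, positive outside. It is smooth near $M$. At a point of $M$ its gradient is $\nu$, and its Hessian has trace $(k-1)H$ on the tangent space. Expanding $F(p_j+r_jU_jb_i)=0$ about $p_j$ and dividing by $r_j$ gives
\begin{equation}\label{eq:taylor}
\ip{\nu(p_j)}{U_jb_i}+\frac{r_js_j^2}{2}\,D^2F(p_j)(U_ju_i,U_ju_i)=O(s_j^3).
\end{equation}
Divide by $s_j$ and let $j\to\infty$. We find that every $Uu_i$ is tangent to $M$ at $p$, so $Ue=\pm\nu(p)$. Next, sum~\eqref{eq:taylor} over $i$ and divide by $ks_j^2/2$. By~\eqref{eq:simplex}, the limit is
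$$\ip{\nu(p)}{Ue}+rH(p)=0 .$$
Hence $rUe=-\nu(p)/H(p)$. The apexes $p_j+2r_jU_je$ lie in $M$ and converge to $z(p)$, which is a contradiction.
\end{proof}

We will find convex bodies that contain all their mean curvature antipodes in their interior. Two observations show what has to be overcome. First, such a body cannot be centrally symmetric. At a boundary point $p$ nearest to the center $0$, the normal chord has length $2|p|$ while $H(p)\leq1/|p|$. Second, nothing is gained to first order near a ball. If the support function $1$ is varied in the direction $\varphi$, then the normal chord length minus $2/H$ has first variation
$$\varphi(-\nu)-\varphi(\nu)-\frac{2}{k-1}\Delta\varphi(\nu),$$
and this has mean zero on the sphere. For large $k$ we proceed as follows.

{\bf Step 1:} The number $1/H$ is the \emph{harmonic} mean of the principal radii. It falls below their arithmetic mean by approximately their variance, which gives a gain of second order. In Proposition~\ref{prop:cubic} we find an odd function $t$ on the sphere, the restriction of a cubic form, for which this gain is present at every point.

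{\bf Step 2:} Adding a multiple of $t$ to the support function helps to first order on one side of the set $t=0$ and hurts on the other. We therefore add a convex function of $t$ that levels off on the harmful side. This alters the Hessian by a term of rank one, which changes $H$ by only $O(1/k)$. We compute $H$ in Proposition~\ref{prop:H}.

{\bf Step 3:} In Proposition~\ref{prop:inside} we check that the second order terms have the right sign throughout the transition between the two sides.

\section{Cubic forms}\label{sect:cubic}

For a symmetric trilinear form $T$ on $\R^k$, define symmetric matrices $A_x$ by $\ip{A_xy}{w}=T(x,y,w)$. Then $A_x$ is the Hessian at $x$ of the cubic form $C(x)=T(x,x,x)/6$. We write $\|\cdot\|$ for the operator norm. The following proof is a standard net argument, and the facts it uses are stated in Appendix~\ref{append}.

\begin{proposition}\label{prop:cubic}
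Let $\eps>0$. For all sufficiently large $k$ there is a symmetric trilinear form on $\R^k$ such that, for every unit vector $x$,
$$\tr A_x=0,\qquad \|A_x\|\leq30,\qquad \Bigl|\frac1k\tr A_x^2-2\Bigr|\leq\eps .$$
\end{proposition}

\begin{proof}
Let $g$ be a standard Gaussian vector indexed by the three-element subsets of $\{1,\dots,k\}$. Put $T_{ijl}=\sqrt{2/k}\;g_{\{i,j,l\}}$ when $i,j,l$ are distinct, and $T_{ijl}=0$ otherwise. Each $A_x$ has zero diagonal, and so has zero trace.

For fixed unit vectors $x,y,w$, the number $T(x,y,w)$ is a centered Gaussian. Its variance is at most $12/k$ by the Cauchy--Schwarz inequality, so its absolute value exceeds $15$ with probability at most $2e^{-9k}$. Take a $\frac16$-net of the sphere with at most $13^k$ points. Since $13^3<e^8$, with probability tending to one we have $|T|\leq15$ on all triples from the net. In that event the maximum $N$ of $|T|$ on triples of unit vectors satisfies $N\leq15+N/2$. Thus $\|A_x\|\leq30|x|$ for all $x$.

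Now fix a unit vector $x$, and let $G_x=(\tr A_x^2/k)^{1/2}$. This is a seminorm in $g$, and
$$\tr A_x^2\leq\sum_{i,j,l}T_{ijl}^2=\frac{12}{k}|g|^2,\qquad
\mathbb{E}\tr A_x^2=\frac{2(k-1)(k-2)}{k}.$$
So $G_x$ is a Lipschitz function of $g$ with constant $\sqrt{12}/k$. By Theorem~\ref{thm:gauss}, its variance is at most $12/k^2$, and hence $\mathbb{E}G_x\to\sqrt2$ uniformly in $x$. By the same theorem, for fixed $\delta>0$ the probability that $|G_x-\mathbb{E}G_x|>\delta$ is at most $2e^{-k^2\delta^2/24}$. There is a $\delta$-net with at most $(1+2/\delta)^k$ points. So, with probability tending to one, $|G_x-\sqrt2|\leq2\delta$ throughout this net. On the event of the previous paragraph we also have $|G_x-G_y|\leq\|A_{x-y}\|\leq30|x-y|$. Then $|G_x-\sqrt2|\leq32\delta$ on the whole sphere, and it remains to take $\delta$ small.
\end{proof}

\begin{remark}\label{rmark:notation}
The following conventions hold until the end of Section~\ref{sect:body}.
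\begin{itemize}
\item The number $\eps>0$ is small, $k\geq\eps^{-3}$, and $T$ is a form as in Proposition~\ref{prop:cubic}.
\item All constants implied by $O(\cdot)$ are absolute. In particular they do not depend on $k$. Matrices are measured in the operator norm.
\item We write $D$ for derivatives in $\R^k$ and $\nabla$ for covariant derivatives on $S^{k-1}$.
\item For an operator $E$ on a tangent space of $S^{k-1}$, we put $\av E=\tr E/(k-1)$.
\end{itemize}
\end{remark}

Let $t$ and $q$ be the restrictions to $S^{k-1}$ of the cubic form $C$ and the quartic form $Q=|DC|^2$. The function $t$ is odd and the function $q$ is even.

\begin{lemma}\label{lem:tq}
The functions $t$ and $q$ and their first two covariant derivatives are $O(1)$, and $|\nabla t|^2\leq q$. Furthermore,
$$\av\nabla^2t=-3t+O(\eps^3),\qquad \av\bigl((\nabla^2t+3tI)^2\bigr)=2+O(\eps),\qquad \av\nabla^2q=4-4q+O(\eps).$$
\end{lemma}

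\begin{proof}
If $G$ is homogeneous of degree $m$, then at a unit vector $\nu$ its restriction to the sphere has gradient $DG-mG\nu$ and Hessian $D^2G|_{\nu^\perp}-mGI$. Here $|_{\nu^\perp}$ denotes restriction of a quadratic form. At $\nu$ we have
$$DC=\tfrac12A_\nu\nu,\qquad D^2C=A_\nu,\qquad DQ=2A_\nu DC,\qquad D^2Q=2A_\nu^2+2A_{DC}.$$
These are all $O(1)$. Also $\nabla t$ is the tangential part of $DC$, so $|\nabla t|^2\leq q$. Finally, restricting a symmetric matrix $A$ to a hyperplane changes $\tr A$ by at most $\|A\|$, and changes $\tr A^2$ by at most $2\|A\|^2$. The three formulas now follow from $\tr A_\nu=0$, $\tr D^2Q=2\tr A_\nu^2=(4+O(\eps))k$, and $1/k\leq\eps^3$.
\end{proof}

\section{A convex body with long normal chords}\label{sect:body}

Put $\eta=1/20$, and consider the smooth convex function
$$f(u)=\eta\log\bigl(1+e^{3(1-u)/\eta}\bigr).$$
It satisfies $-3<f'<0$. We will use it through the inequalities
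\begin{equation}\label{eq:f}
\tau(u-1)\ \leq\ f(u)\ \leq\ f'(u)(u-1)+\eta\qquad\text{for all } u\in\R \text{ and } \tau\in[-3,0].
\end{equation}
The first holds because $f(u)\geq\max\{0,3(1-u)\}$. The second holds because convexity gives $f(u)+f'(u)(1-u)\leq f(1)\leq\eta$.

\begin{definition}\label{def:h}
On $S^{k-1}$ we define the functions
$$u=t/\eps,\qquad \sigma=f'(u),\qquad h=1+\eps^2f(u)+\frac{\eps^2}{16}\,q .$$
\end{definition}

Although $u$ may be of size $1/\eps$, we always have $-3<\sigma<0$ and $1\leq h\leq1+O(\eps)$. Note also that
\begin{equation}\label{eq:grad}
\nabla h=\eps\sigma\nabla t+\frac{\eps^2}{16}\nabla q .
\end{equation}

\begin{proposition}\label{prop:H}
If $\eps$ is less than an absolute constant, then $h$ is the support function of a convex body $K$ whose boundary is smooth and has positive principal curvatures. At the boundary point with outward normal $\nu$,
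$$\frac1H=h-3\eps\sigma t+\eps^2\Bigl(\frac{1-q}{4}-2\sigma^2\Bigr)+O(\eps^3),$$
where the right side is evaluated at $\nu$.
\end{proposition}

\begin{proof}
The operator $R=\nabla^2h+hI$ can be written as
$$R=R_0+f''(u)\,\nabla t\otimes\nabla t,\qquad R_0=hI+\eps\sigma\nabla^2t+\frac{\eps^2}{16}\nabla^2q .$$
Since $R_0=I+O(\eps)$ and $f''\geq0$, we have $R\geq R_0\geq I/2$. By Theorem~\ref{thm:support}, the body $K$ exists and $H=\av R^{-1}$. The difference $R_0^{-1}-R^{-1}=R_0^{-1}(R-R_0)R^{-1}$ has rank at most one, and it lies between $0$ and $2I$. Therefore
$$H=\av R_0^{-1}+O(1/k)=\av R_0^{-1}+O(\eps^3).$$
Write $R_0=mI+E$ with $E$ traceless. Lemma~\ref{lem:tq} gives
$$m=h-3\eps\sigma t+\eps^2\,\frac{1-q}{4}+O(\eps^3),\qquad E=\eps\sigma(\nabla^2t+3tI)+O(\eps^2),$$
and so $\av E^2=2\eps^2\sigma^2+O(\eps^3)$. Expanding the inverse and using $m=1+O(\eps)$, we obtain
$$H=\frac1m+\frac{\av E^2}{m^3}+O(\eps^3)=\frac1m+2\eps^2\sigma^2+O(\eps^3).$$
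Hence $1/H=m-2\eps^2\sigma^2+O(\eps^3)$.
\end{proof}

\begin{proposition}\label{prop:inside}
If $\eps$ is less than an absolute constant, then every mean curvature antipode of $\bdry K$ lies in the interior of $K$.
\end{proposition}

\begin{proof}
Fix $\nu\in S^{k-1}$. Functions written without an argument are evaluated at $\nu$. The boundary point with normal $\nu$ is $h\nu+\nabla h$, so its antipode is $z=\nabla h-\rho\nu$, where $\rho=2/H-h=1+O(\eps)$. By Proposition~\ref{prop:H} and the identity $t=\eps u$,
$$\rho=h+\eps^2\Bigl(-6\sigma u+\frac{1-q}{2}-4\sigma^2\Bigr)+O(\eps^3).$$
The upper bound in~\eqref{eq:f} now gives
\begin{equation}\label{eq:rho}
\rho\leq1+\eps^2\Bigl(-5\sigma u-\sigma+\eta+\frac{q}{16}+\frac{1-q}{2}-4\sigma^2\Bigr)+O(\eps^3).
\end{equation}

We have to show that $\ip{z}{-\omega}<h(-\omega)$ for every unit vector $\omega$. Put $w=\omega-\nu$ and $d=|w|\leq2$. Since $\ip{\nu}{\omega}=1-d^2/2$ and $\nabla h\perp\nu$, equation~\eqref{eq:grad} gives
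\begin{equation}\label{eq:z}
\ip{z}{-\omega}=\rho-\frac{d^2}{2}-\eps\sigma\ip{\nabla t}{w}+O(\eps d^2+\eps^2d).
\end{equation}

To bound $h(-\omega)$ from below, let
$$\theta=\begin{cases}1&\text{if }\sigma\geq-2,\\ 0&\text{if }\sigma<-2,\end{cases}\qquad\qquad \tau=\sigma-\theta\in[-3,0].$$
By parity and Taylor's theorem, $t(-\omega)=-t-\ip{\nabla t}{w}+O(d^2)$ and $q(-\omega)=q+O(d)$. So the lower bound in~\eqref{eq:f}, applied at $-\omega$, yields
\begin{equation}\label{eq:opposite}
h(-\omega)\geq1+\eps^2\Bigl(-\tau u-\tau+\frac{q}{16}\Bigr)-\eps\tau\ip{\nabla t}{w}+O(\eps d^2+\eps^2d).
\end{equation}
We combine \eqref{eq:rho}, \eqref{eq:z} and \eqref{eq:opposite}, and use $2\eps^2d\leq\eps d^2+\eps^3$. For an absolute constant $c$, we get
\begin{align*}
h(-\omega)-\ip{z}{-\omega}\geq{}&\eps^2\Bigl((4\sigma+\theta)u+\theta+4\sigma^2-\eta-\frac12+\frac q2\Bigr)\\
&+\Bigl(\frac12-c\eps\Bigr)d^2+\eps\theta\ip{\nabla t}{w}-c\eps^3 .
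\end{align*}
Since $|\theta\ip{\nabla t}{w}|\leq\sqrt q\,d$, completing the square in $d$ shows that the second line is at least $-\eps^2q/2-O(\eps^3)$. The terms in $q$ thus cancel, which is the purpose of the last term of $h$.

The only unbounded quantity left is $u$. Taking $-\theta/4$ as the slope on the left of~\eqref{eq:f} shows that $(\sigma+\theta/4)(u-1)\geq-\eta$. Equivalently, $(4\sigma+\theta)u\geq4\sigma+\theta-4\eta$. As $5\eta=1/4$, we conclude that
$$h(-\omega)-\ip{z}{-\omega}\geq\eps^2\Bigl((2\sigma+1)^2+2\theta-\frac74\Bigr)-O(\eps^3).$$
Either $\theta=1$, or else $(2\sigma+1)^2>9$. In both cases the right side is at least $\eps^2/4-O(\eps^3)$, and this is positive for small $\eps$.
\end{proof}

\section{An explicit example in dimension 26}\label{sect:26}

Let $V$ be the space of traceless Hermitian $3\times3$ matrices over the octonions, with norm $|X|^2=\sum_{i,j}|X_{ij}|^2$. It is the orthogonal sum of the plane $\Sigma$ of diagonal matrices and three off-diagonal blocks of dimension $8$, so $\dim V=26$. We identify $\Sigma$ with the vectors in $\R^3$ whose entries sum to zero. By Theorem~\ref{thm:albert}, every $X\in V$ has a triple $\lambda(X)$ of real eigenvalues, and is carried into $\Sigma$ by a linear isometry of $V$ that preserves eigenvalues.

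Let $W\subset\Sigma$ be the set of the six permutations of $a=(7,-2,-5)$. Our body will be a smoothing of the set of matrices whose eigenvalues lie in the hexagon
$$L=\{x\in\Sigma\mid \ip{b}{x}\leq1\text{ for all }b\in W\}.$$
We begin with the inequality that handles the sides of $L$.

\begin{lemma}\label{lem:hexagon}
Suppose that $x\in\bdry L$, and that $y_1=x_1-x_2$ and $y_2=x_2-x_3$ are positive. Put
$$S=\frac{9}{y_1}+\frac{3}{y_2}+\frac{12}{y_1+y_2}.$$
Then $x-\frac{25}{4S}\,a$ lies in the interior of $L$.
\end{lemma}

\begin{proof}
By the rearrangement inequality, $\ip{b}{x}\leq\ip{a}{x}=1$ for $b\in W$. We need
$$S\ip{x}{a-b}>-\tfrac{25}{4}\ip{a}{b}\qquad\text{for all } b\in W.$$
This is clear for $b=a$ and $b=(7,-5,-2)$, where $\ip ab>0$. For the others we use two estimates. The Cauchy--Schwarz inequality gives $S(y_1+y_2)\geq(3+\sqrt3)^2+12=24+6\sqrt3$. Also, with $y=y_2/y_1$,
$$S(12y_1+3y_2)=153+27y+\frac{36}{y}+\frac{108}{1+y}\geq126+27(1+y)+\frac{144}{1+y}\geq126+72\sqrt3 .$$
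These lead to the following table.
$$\begin{array}{c|c|c|c}
b&\ip{x}{a-b}&\text{lower bound for }S\ip{x}{a-b}&-\frac{25}{4}\ip ab\\ \hline
(-2,7,-5)&9y_1&81&18.75\\
(-2,-5,7)&9y_1+12y_2&216+54\sqrt3&243.75\\
(-5,7,-2)&12y_1+3y_2&126+72\sqrt3&243.75\\
(-5,-2,7)&12y_1+12y_2&288+72\sqrt3&412.5
\end{array}$$
Since $\sqrt3>1.73$, the third column exceeds the fourth in every row.
\end{proof}

\begin{definition}\label{def:Kbeta}
For $\beta>\log6$, let
$$\Phi_\beta(\lambda)=\sum_{b\in W}e^{\beta(\ip{b}{\lambda}-1)},\qquad K_\beta=\{X\in V\mid\Phi_\beta(\lambda(X))\leq1\}.$$
\end{definition}

\begin{proposition}\label{prop:26}
The set $K_\beta$ is a convex body whose boundary is real analytic and has positive principal curvatures. For large $\beta$, every mean curvature antipode of $\bdry K_\beta$ lies in the interior of $K_\beta$.
\end{proposition}

\begin{proof}
An entire symmetric function of three variables is an entire function of their elementary symmetric polynomials. So $F(X)=\Phi_\beta(\lambda(X))$ is real analytic. By symmetry it is enough to work at diagonal matrices $\lambda$ with $\lambda_1\geq\lambda_2\geq\lambda_3$.

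The eigenvalues are unchanged when two of the three off-diagonal blocks change sign. Hence the gradient of $F$ at $\lambda$ lies in $\Sigma$, and its Hessian is block diagonal. On $\Sigma$ the Hessian is $D^2\Phi_\beta$, which is positive definite. Suppose that $\lambda_i>\lambda_j$. Moving a distance $s$ from $\lambda$ within the $(i,j)$ block changes $\lambda_i$ and $\lambda_j$ by $\pm s^2/(2(\lambda_i-\lambda_j))+O(s^4)$, and fixes the third eigenvalue. So on this block the Hessian is the scalar
$$\frac{\partial_i\Phi_\beta-\partial_j\Phi_\beta}{\lambda_i-\lambda_j}.$$
Here and below, such quotients are extended by continuity to $\lambda_i=\lambda_j$. This one is positive, because $\Phi_\beta$ is symmetric and has positive definite Hessian on $\Sigma$. Since $F$ is proper and $F(0)<1$, the first assertion follows.

Now let $\lambda\in\bdry K_\beta$. The weights $w_b=e^{\beta(\ip{b}{\lambda}-1)}$ sum to one, and $DF(\lambda)=\beta n$ with $n=\sum_bw_bb$. The three off-diagonal blocks are tangent to $\bdry K_\beta$, and they account for $24$ of its $25$ principal curvatures. Thus
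$$25H\geq\frac{8S_\beta}{|n|},\qquad\text{where}\quad S_\beta=\sum_{i<j}\frac{n_i-n_j}{\lambda_i-\lambda_j}.$$
The antipode of $\lambda$ is therefore $\lambda-\tau n$ for some $\tau$ with $0<\tau\leq25/(4S_\beta)$. By convexity, it is an interior point provided that
\begin{equation}\label{eq:goal}
\Phi_\beta(\lambda-\tau'n)<1\quad\text{for some }\tau'\geq\frac{25}{4S_\beta}.
\end{equation}
Suppose that~\eqref{eq:goal} fails along a sequence of pairs $(\beta,\lambda)$ with $\beta\to\infty$. We have $1-(\log6)/\beta\leq\max_b\ip b\lambda\leq1$, so we may assume that $\lambda\to x\in\bdry L$.

First suppose that $x$ has distinct entries. Then $n\to a$, and $S_\beta$ tends to the number $S$ of Lemma~\ref{lem:hexagon}. With $\tau'=25/(4S_\beta)$, the points $\lambda-\tau'n$ converge to an interior point of $L$. Hence $\Phi_\beta(\lambda-\tau'n)\to0$, a contradiction.

Otherwise $x_i=x_j$ for exactly one pair $i<j$, and $j=i+1$. Let $a'$ be $a$ with these two entries exchanged. Then $\ip bx<1$ for $b\neq a,a'$, so $w_a+w_{a'}\to1$. Put
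$$g=a_i-a_j\in\{3,9\},\qquad m=\tfrac12(a+a'),\qquad y=\lambda_i-\lambda_j,\qquad Y=\tfrac12\beta gy .$$
We have $y\to0$ and $\ip mn\to|m|^2=78-g^2/2$. Group $W$ into pairs $\{b,b'\}$ related by the same exchange. Such a pair contributes
$$(w_b+w_{b'})\,|b_i-b_j|\tanh\bigl(\tfrac12\beta|b_i-b_j|y\bigr)$$
to $n_i-n_j$. The hyperbolic tangent here is at most $4\tanh Y$, because $|b_i-b_j|\leq4g$. Therefore $n_i-n_j=(g+o(1))\tanh Y$. We choose $\tau'=25y/(4(n_i-n_j))$, which is at least $25/(4S_\beta)$. Then
$$\beta\tau'=\Bigl(\frac{25}{2g^2}+o(1)\Bigr)\frac{Y}{\tanh Y},\qquad\text{where}\quad \max\{1,Y\}\leq\frac{Y}{\tanh Y}\leq1+Y .$$
In particular $\tau'\to0$, so the four terms of $\Phi_\beta(\lambda-\tau'n)$ with $b\neq a,a'$ tend to zero. At $\lambda$, the other two terms have sum $2e^{\beta(\ip m\lambda-1)}\cosh Y\leq1$. Passing to $\lambda-\tau'n$ replaces $y$ by $-21y/4$, and so multiplies this sum by
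$$e^{-\beta\tau'\ip mn}\,\frac{\cosh(21Y/4)}{\cosh Y}\leq\exp\Bigl(\frac{17}{4}Y-\Bigl(\frac{25|m|^2}{2g^2}+o(1)\Bigr)\max\{1,Y\}\Bigr).$$
Since $25|m|^2/(2g^2)\geq625/108>21/4$, this factor is eventually at most $e^{-1}$. So~\eqref{eq:goal} eventually holds, which is again a contradiction.
\end{proof}

\section{Spherical configurations inscribed in spheres}\label{sect:inscribed}

The two constructions combine with Proposition~\ref{prop:limit} to give our main result.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ with the following property. If $k=26$ or $k\geq k_0$, then there are a convex body $K\subset\R^k$, whose boundary is smooth and has positive principal curvatures, and a number $s_0>0$, such that no bipyramid $B_s$ with $0<s<s_0$ is inscribed in $\bdry K$. In particular, some spherical configuration of $k+2$ points in general position is not inscribed in $\bdry K$.

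Moreover, given $\delta>0$, for all sufficiently large $k$ the body $K$ can be chosen to lie between concentric balls of radii $1$ and $1+\delta$.
\end{theorem}

\begin{proof}
For $k=26$, apply Proposition~\ref{prop:limit} to the body of Proposition~\ref{prop:26}. For large $k$, first fix $\eps$ small enough for Propositions~\ref{prop:H} and~\ref{prop:inside}, and small enough that $1\leq h\leq1+\delta$. This choice does not depend on $k$. Then take any $k\geq\eps^{-3}$ that is large enough for Proposition~\ref{prop:cubic}, and apply Proposition~\ref{prop:limit} to the body with support function $h$.
\end{proof}

The boundary of a smooth convex body is a radial graph over a round sphere, so it is the image of an embedding isotopic to the identity. Proposition~\ref{prop:open} now shows that even a statement for a dense family of such embeddings, like that of~\cite{CDM}, cannot be extended by one vertex.

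\begin{corollary}\label{cor:open}
Let $k=26$ or $k\geq k_0$. There is a nonempty open set $\mathcal{P}$ of configurations of $k+2$ points on the unit sphere, and a nonempty $C^1$-open set $\mathcal{E}$ of smooth embeddings $S^{k-1}\hookrightarrow\R^k$ isotopic to the identity, such that no $P\in\mathcal{P}$ is inscribed in the image of any $\gamma\in\mathcal{E}$.
\end{corollary}

If $P\in\mathcal{P}$ is in general position, then by Gromov's theorem any $k+1$ of its points can be inscribed in each of these spheres, in every pose. The remaining point misses the sphere every time.

Our last result shows that this can only happen when the configuration spans the ambient space.

\begin{theorem}\label{thm:positive}
Let $2\leq d<k$, and let $P$ be a spherical configuration of $d+2$ points that affinely spans $\R^d\subset\R^k$. Then $P$ is inscribed in every closed smooth hypersurface $M\subset\R^k$.
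\end{theorem}

\begin{proof}
We may assume that $P=(v_0,\dots,v_{d+1})$ consists of unit vectors of $\R^d$, and that $v_0,\dots,v_d$ are affinely independent. Choose numbers $\mu_i$ with $\sum\mu_i=0$, $\sum\mu_iv_i=0$ and $\mu_{d+1}=1$. The symmetric matrix $J=\sum\mu_iv_iv_i^T$ has trace zero. We claim that $J\neq0$. At least two barycentric coordinates with respect to $v_0,\dots,v_d$ are nonzero at $v_{d+1}$. Their product $\psi$ is a quadratic polynomial with $\sum\mu_i\psi(v_i)=\psi(v_{d+1})\neq0$, and this would be impossible if $J=0$.

The second fundamental form of $M$ is definite on a connected neighborhood of a point farthest from the origin. If this neighborhood is totally umbilic, then it is an open subset of a round sphere. It then contains a small round $(d-1)$-sphere, and hence a copy of $P$. Otherwise it contains a point at which two principal curvatures differ. Write $M$ near that point as the graph of a function $\phi$ on its tangent space. Identify $\R^d$ with a tangent subspace containing the two corresponding principal directions. For $y\in\R^d$, put $\phi_r(y)=\phi(ry)/r^2$. This family extends smoothly to $r=0$, with $\phi_0(y)=\ip{By}{y}$ for a definite symmetric matrix $B$ that is not scalar.

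For $U\in\SO(d)$, consider the following equations for $c\in\R^d$:
\begin{equation}\label{eq:level}
\phi_r(c+Uv_i)=\phi_r(c+Uv_0),\qquad i=1,\dots,d .
\end{equation}
When $r=0$ this is a nonsingular system of affine equations. By the implicit function theorem and the compactness of $\SO(d)$, it has a solution $c=c(r,U)$ depending continuously on $(r,U)$ for small $r$. Put
$$G(r,U)=\sum_{i=0}^{d+1}\mu_i\,\phi_r(c(r,U)+Uv_i),\qquad\text{so that}\quad G(0,U)=\tr(BUJU^T).$$
Neither $B$ nor $J$ is scalar, and $\tr J=0$. By Chebyshev's sum inequality, $G(0,U)$ is positive when $U$ matches eigenbases of $J$ and $B$ with the eigenvalues in the same order, and negative when it matches them in the opposite order. Both matchings can be made in $\SO(d)$, by changing the sign of an eigenvector if necessary. Since $\SO(d)$ is connected, for every small $r>0$ there is a $U$ with $G(r,U)=0$. Together with~\eqref{eq:level}, this says that $\phi$ takes the same value at all $d+2$ points $r(c+Uv_i)$. The points of $M$ above them form a similar copy of $P$.
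\end{proof}

Consider, then, the assertion that every spherical configuration of $d+2$ points spanning a $d$-dimensional affine subspace is inscribed in every smoothly embedded sphere in $\R^k$. It is true for $d<k$ by Theorem~\ref{thm:positive}, and for $d=k=2$ by the theorem of Greene and Lobb. It is false for $d=k=26$ and for $d=k\geq k_0$. We have not estimated $k_0$, and we do not know the smallest dimension in which the assertion fails.

\appendix

\section{Results from probability, convexity and algebra}\label{append}

These are the standard results used above. A \emph{$\delta$-net} of $S^{k-1}$ is a subset that comes within Euclidean distance $\delta$ of every point. There is always one with at most $(1+2/\delta)^k$ points; see~\cite[Section 4.2]{Vershynin}.

\begin{theorem}[See \cite{BLM}, Theorems 3.20 and 5.6]\label{thm:gauss}
Let $G$ be a function of a standard Gaussian vector, with Lipschitz constant $\ell$. Then $G$ has variance at most $\ell^2$, and for $\delta>0$ the probability that $|G-\mathbb{E}G|>\delta$ is at most $2e^{-\delta^2/(2\ell^2)}$.
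\end{theorem}

\begin{theorem}[See \cite{Schneider}, Section 2.5]\label{thm:support}
Let $h$ be a smooth function on $S^{k-1}$ such that $R=\nabla^2h+hI$ is everywhere positive definite. Then $h$ is the support function of a convex body with smooth boundary. The boundary point with outward normal $\nu$ is $h(\nu)\nu+\nabla h(\nu)$, and the principal curvatures there are the eigenvalues of $R(\nu)^{-1}$. A point $z$ is interior to the body exactly when $\ip z\omega<h(\omega)$ for all unit vectors $\omega$.
\end{theorem}

The characteristic polynomial of a Hermitian $3\times3$ octonion matrix $X$ is
$$\prod_{i}(\xi-X_{ii})-(\xi-X_{11})|X_{23}|^2-(\xi-X_{22})|X_{31}|^2-(\xi-X_{33})|X_{12}|^2-2\operatorname{Re}(X_{12}X_{23}X_{31}),$$
and its roots in $\xi$ are the eigenvalues of $X$.

\begin{theorem}[See \cite{FK}, Chapters III--V]\label{thm:albert}
The automorphisms of the Jordan algebra of Hermitian $3\times3$ octonion matrices are linear isometries that preserve the characteristic polynomial. Every element is carried to a real diagonal matrix by one of them.
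\end{theorem}

\end{document}
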